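\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ne}{\mathcal{N}}

\begin{document}

\title[Ground states for Kirchhoff-Schr\"odinger equations]{Ground states for Kirchhoff-Schr\"odinger equations in $\R^2$ with critical exponential growth: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence of a ground state for
$$
m\left(\int_{\R^2}(|\nabla u|^2+b(x)u^2)\,\mathrm{d}x\right)(-\Delta u+b(x)u)=A(x)f(u)\quad\textrm{in }\R^2,
$$
in the setting of Furtado and Zanata. The proof is a direct minimization. It uses no Palais-Smale sequence and dispenses with two of their hypotheses on $f$. We also show by a counterexample that, for unbounded weights $A$, their theorems need a restriction. We obtain their first theorem for exactly those values of the parameters for which it is true. We obtain all their theorems whenever the weighted Trudinger-Moser inequality on which they rely is valid, in particular when $A$ is bounded.
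\end{abstract}

\maketitle

\section{Introduction}

This paper concerns ground states of the Kirchhoff-Schr\"odinger equation
$$
m\left(\int_{\R^2}(|\nabla u|^2+b(x)u^2)\,\mathrm{d}x\right)(-\Delta u+b(x)u)=A(x)f(u)\quad\textrm{in }\R^2, \leqno{(P)}
$$
which was studied by M.F. Furtado and H.R. Zanata \cite{FZ}. Here $b,A\in L^\infty_{\mathrm{loc}}(\R^2)$, the functions $m:[0,\infty)\to(0,\infty)$ and $f:\R\to[0,\infty)$ are continuous, and $f$ vanishes on $(-\infty,0]$. Let $M$ and $F$ be the primitives of $m$ and $f$ that vanish at $0$, and put
$$
\|u\|^2:=\int_{\R^2}(|\nabla u|^2+b(x)u^2)\,\mathrm{d}x,\qquad H:=\{u\in W^{1,2}(\R^2):\|u\|^2<\infty\}.
$$
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and keep the labels of \cite{FZ}. On the nonlocal term we require:
\begin{itemize}
\item[$(m_1)$] $\inf_{t\ge0}m(t)>0$;
\item[$(m_2)$] $M(t_1+t_2)\ge M(t_1)+M(t_2)$ for $t_1,t_2\ge0$;
\item[$(m_3)$] $m(t)/t$ is (strictly) decreasing for $t>0$.
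\end{itemize}

The conditions on $b$ and $A$ go back to B. Sirakov \cite{Sir}. \emph{They are in force throughout the paper.}
\begin{itemize}
\item[$(b_1)$] $\inf\{\|u\|^2:u\in H,\ \|u\|_2=1\}>0$;
\item[$(b_2)$] $\nu(r):=\inf\{\|u\|^2:u\in W_0^{1,2}(\R^2\setminus\overline{B_r(0)}),\ \|u\|_2=1\}\to\infty$ as $r\to\infty$;
\item[$(b_3)$] $b\ge-B_0$ for some $B_0>0$;
\item[$(A_1)$] $A\ge1$;
\item[$(A_2)$] $A\le C_0[1+(b^+)^{1/\beta_0}]$ outside a ball, for some $\beta_0>1$ and $C_0>0$.
\end{itemize}
They make $H$ a Hilbert space, and there is $\zeta>0$ such that
\begin{equation}\label{zeta}
\|u\|\ge\zeta\|\nabla u\|_2,\quad\forall\,u\in H.
\end{equation}
We fix one such $\zeta$. Necessarily $\zeta\le1$, see \eqref{moser} below. Set $M_R:=\|b\|_{L^\infty(B_R(0))}$, $S_p:=\inf\{\|u\|:u\in H,\ \|u\|_p=1\}$ and
$$
C_p:=\inf\left\{C>0:\ pM(t^2S_p^2)-2Ct^p\le pM(4\pi\zeta^2/\alpha_0),\ \forall\,t>0\right\},
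$$
where $\alpha_0$ comes from the first of the following conditions on the nonlinearity:
\begin{itemize}
\item[$(f_1)$] for some $\alpha_0>0$, the limit of $f(s)e^{-\alpha s^2}$ as $s\to\infty$ is $0$ when $\alpha>\alpha_0$ and $\infty$ when $\alpha<\alpha_0$;
\item[$(f_2)$] $F\le K_0f$ on $[s_0,\infty)$, for some $s_0,K_0>0$;
\item[$(f_3)$] $\theta_0F(s)\le sf(s)$ for all $s>0$, with some $\theta_0>4$;
\item[$(f_4)$] $f(s)/s^3$ is positive and nondecreasing for $s>0$;
\item[$(f_5)$] $f(s)>C_{p_0}s^{p_0-1}$ for all $s>0$, with some $p_0>4$;
\item[$(f_6)$] $\displaystyle\liminf_{s\to\infty}sf(s)e^{-\alpha_0s^2}>4\alpha_0^{-1}m(4\pi/\alpha_0)\inf_{R>0}R^{-2}e^{R^2M_R/2}$.
\end{itemize}
A \emph{ground state} is a nontrivial weak solution that has the least energy
$$
I(u):=\frac12M(\|u\|^2)-\int_{\R^2}A(x)F(u)\,\mathrm{d}x
$$
among all nontrivial weak solutions.

The main results of \cite{FZ} assert that a nonnegative ground state exists under $(m_1)-(m_3)$ and $(f_1)-(f_4)$, provided that $(f_5)$ holds (Theorem 1.1 there), or that $b\ge0$ and $(f_6)$ holds (Theorem 1.2 there). \emph{In this generality the second assertion is false, and the first is false unless $\zeta$ is taken small enough}; see Theorem \ref{T4}. Both rest on \cite[Lemma 2.3]{FZ}, which contains the inequality
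$$
\sup_{\|u\|\le1}\int_{\R^2}A(x)u^2e^{\alpha u^2}\,\mathrm{d}x<\infty,\quad\forall\,\alpha<4\pi\zeta^2. \leqno{(TM_\zeta)}
$$
This inequality does not follow from the hypotheses above. In its derivation, the constant in \cite[(2.4)]{FZ} depends on the index of a power series, through the embeddings of $H$ in $L^2,L^4,L^6,\dots$, and it is afterwards taken out of the sum. No difficulty arises if $(A_2)$ holds in the locally uniform form
\begin{itemize}
\item[$(A_3)$] $\|A\|_{L^\infty(B_1(x))}\le C(1+b^+(x))^{1/\beta_0}$ for a.e. $x\in\R^2$, with some $C>0$.
\end{itemize}
This is automatic when $A$ is bounded or $\log A$ is uniformly continuous.

We prove the following two results. Neither assumes $(f_2)$, $(f_3)$ or $b\ge0$.

\begin{theorem}\label{T1}
Assume $(m_1)-(m_3)$, $(f_1)$, $(f_4)$ and $(f_5)$. Assume further that
\begin{equation}\label{alt}
\zeta^2\le1-1/\beta_0,\quad\textrm{or }(A_3)\textrm{ holds},\quad\textrm{or }(TM_\zeta)\textrm{ holds}.
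\end{equation}
Then $(P)$ admits a nonnegative ground state.
\end{theorem}

\begin{theorem}\label{T2}
Assume $(m_1)-(m_3)$, $(f_1)$, $(f_4)$ and $(f_6)$. Assume further that $(A_3)$ or $(TM_1)$ holds. Then $(P)$ admits a nonnegative ground state.
\end{theorem}

In \cite{FZ} the number $\zeta$ is introduced only as some constant satisfying \eqref{zeta}. It can always be decreased until $\zeta^2\le1-1/\beta_0$, at the price of a larger constant in $(f_5)$. With this choice, Theorem \ref{T1} contains \cite[Theorem 1.1]{FZ} with no further condition on $b$ or $A$.

For the Schr\"odinger equation less is needed from $f$ near the origin. The next statement corresponds to \cite[Theorems 1.3 and 1.4]{FZ}.

\begin{theorem}\label{T3}
Let $m\equiv1$. Assume $(f_1)$, $(f_2)$, $(f_3)$ with only $\theta_0>2$, and $f(s)=o(s)$ as $s\to0$. Assume either \eqref{alt} and $(f_5)$ with only $p_0>2$, or else $(f_6)$ and one of $(A_3)$, $(TM_1)$. Then $(P)$ admits a nonnegative nontrivial solution, which is a ground state if $f(s)/s$ is nondecreasing for $s>0$.
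\end{theorem}

The added restrictions cannot be dropped, and the bound on $\zeta$ in \eqref{alt} is sharp.

\begin{theorem}\label{T4}
Let $m\equiv1$, $\beta_0>1$ and $1-1/\beta_0<\zeta^2\le1$. There are $b\ge1$, $A$ and $f$ that satisfy $(b_1)-(b_3)$, $(A_1)-(A_2)$, \eqref{zeta} and $(f_1)-(f_6)$ with these values of $\beta_0$ and $\zeta$, and for which $(P)$ has no ground state.
\end{theorem}

The example does have nontrivial solutions. We do not decide whether such solutions always exist under the original hypotheses of \cite{FZ}.

Let us compare our proof with the earlier ones. The argument of \cite{FZ} has the same plan as that of G.M. Figueiredo and U.B. Severo \cite{FS} for bounded domains. One takes a Palais-Smale sequence at the mountain pass level, bounds it by $(f_3)$, and passes to the limit in $\int AF(u_n)$ by $(f_2)$ and a lemma from \cite{FMR}. One then shows that the weak limit has nonnegative energy, obtains strong convergence from the concentration-compactness principle of P.-L. Lions \cite{Lio}, and compares the mountain pass and Nehari levels. Minimization on the Nehari manifold has also been used for exponential growth, for instance by L. Chen, G. Lu and C. Zhang \cite[Section 2]{CLZ} for a Neumann problem. There, too, the convergence of the primitive, the nonvanishing of the weak limit and the compactness are separate steps.

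We replace these steps by the single inequality \eqref{key}. We normalize a minimizing sequence and pass to the limit only on the part of each ray where the noncompact remainder is subcritical. This part turns out to contain the maximum point of the limit ray. The sequence itself never has to be bounded. In addition, the level estimate under $(f_6)$ is reduced to the sign of one derivative.

Several ingredients are borrowed. Working on the unit sphere when the Nehari manifold is not smooth, and comparing $I(u_n)$ with $I(tu_n/\|u_n\|)$, are ideas found in A. Szulkin and T. Weth \cite{SW}. Splitting off the weak limit is the device of H. Brezis and L. Nirenberg \cite{BN}, and Lemma \ref{conv} is an elementary form of the observation of Lions \cite[Section I.7]{Lio}. Proposition \ref{lev5} is the argument of \cite{FZ}. Level estimates by Moser's functions come from \cite{Adi,FMR}, and the proof of Theorem \ref{T3} follows \cite{FMR}. Our counterexample imitates, at infinity, the loss of exponent caused by a singular weight \cite{AS}.

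Section \ref{S2} contains the convergence lemma, Section \ref{S3} describes $I$ along rays, and Section \ref{S4} estimates the least energy. The existence theorems are proved in Section \ref{S5}. Section \ref{S6}, on which they do not depend, gives the counterexample.

\section{Preliminary results}\label{S2}

Integrals are over $\R^2$ unless a domain is shown, and $C$ is a constant that may change from line to line. We set
$$
V:=1+b^+,\qquad\kappa_0:=1-1/\beta_0,\qquad\psi_\alpha(s):=s^2e^{\alpha s^2}.
$$

We first recall the basic properties of $H$ (cf. \cite{Sir}). By $(b_3)$ and $(b_1)$,
\begin{equation}\label{norm}
\|u\|^2\le\int(|\nabla u|^2+Vu^2)\le\|u\|^2+(1+B_0)\|u\|_2^2\le C\|u\|^2 .
\end{equation}
For $\chi(x):=\min\{1,(|x|-r-1)^+\}$ this gives $\nu(r)\|\chi u\|_2^2\le\|\chi u\|^2\le C\|u\|^2$, uniformly in $r$. By $(b_2)$ and Rellich's theorem, $H$ embeds compactly in $L^2(\R^2)$, and so by interpolation in $L^p(\R^2)$ for $2\le p<\infty$. In particular,
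\begin{equation}\label{null}
w_n\rightharpoonup0\textrm{ in }H\quad\Longrightarrow\quad\|w_n\|_2\to0,\quad\|\nabla w_n\|_2^2\le\|w_n\|^2+o(1).
\end{equation}

We use the classical Trudinger-Moser inequality, without weight, in the following form.

\begin{lemma}\label{TM}
Let $\alpha>0$ and $u\in W^{1,2}(\R^2)$. Then $\psi_\alpha(u)\in L^1(\R^2)$. If $\alpha\|\nabla u\|_2^2\le a<4\pi$, then $\int\psi_\alpha(u)\le C(a)\|u\|_2^2$.
\end{lemma}

\begin{proof}
For $v\in W^{1,2}(\R^2)$ and $a'>0$ the integral $\int(e^{a'v^2}-1)$ is finite \cite{Cao,DoO}. It is at most $C(a')\|v\|_2^2$ if $a'<4\pi$ and $\|\nabla v\|_2\le1$ \cite{AT}. Take $v=(\alpha/a)^{1/2}u$ and use that $\psi_a(s)\le C(e^{a's^2}-1)$ whenever $0<a<a'$.
\end{proof}

Since $A$ is locally bounded, $(A_2)$ gives $A\le CV^{1/\beta_0}$ in all of $\R^2$. H\"older's inequality for the measure $u^2\mathrm{d}x$ and \eqref{norm} then yield, for $u\in H$ and $\alpha\ge0$,
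\begin{equation}\label{holder}
\int A\psi_\alpha(u)\le C\int V^{1/\beta_0}\psi_\alpha(u)\le C\|u\|^{2/\beta_0}\left(\int\psi_{\alpha/\kappa_0}(u)\right)^{\kappa_0}<\infty .
\end{equation}
Taking $\alpha=0$, we see that $H$ embeds compactly in $L^2(A\,\mathrm{d}x)$.

Call $\kappa>0$ \emph{admissible} if, for every $\alpha>0$,
$$
w_n\rightharpoonup0\textrm{ in }H,\quad\alpha\limsup_{n\to\infty}\|w_n\|^2<4\pi\kappa\quad\Longrightarrow\quad\int A\psi_\alpha(w_n)\to0 .
$$
Every smaller positive number is then admissible as well.

\begin{lemma}\label{adm}
The number $\kappa_0$ is always admissible. Under $(A_3)$ the number $1$ is admissible, and under $(TM_\zeta)$ so is $\zeta^2$.
\end{lemma}

\begin{proof}
Let $w_n$ and $\alpha$ be as in the definition, with $n$ large. For $\kappa=\kappa_0$, we get $\int A\psi_\alpha(w_n)\le C\|w_n\|_2^{2\kappa_0}\to0$ from \eqref{holder}, \eqref{null} and Lemma \ref{TM}.

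Let $\kappa=1$ and assume $(A_3)$. Take $\phi\in C_0^\infty(B_{1/2}(0))$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/4}(0)$. By \eqref{null}, Lemma \ref{TM} applies to all the functions $\phi(\cdot-z)w_n$ with the same $a<4\pi$. Hence
$$
\int_{B_{1/4}(z)}A\psi_\alpha(w_n)\le C\|A\|_{L^\infty(B_{1/4}(z))}\int_{B_{1/2}(z)}w_n^2\le C\int_{B_{1/2}(z)}V^{1/\beta_0}w_n^2 .
$$
Summing over $z\in\frac14\mathbb{Z}^2$ gives $\int A\psi_\alpha(w_n)\le C\int V^{1/\beta_0}w_n^2$, which tends to $0$ by \eqref{holder}.

Let $\kappa=\zeta^2$ and assume $(TM_\zeta)$. Then $\int A\psi_{r\alpha}(w_n)$ is bounded for some $r>1$, and H\"older's inequality gives $\int A\psi_\alpha(w_n)\le C(\int Aw_n^2)^{1-1/r}\to0$.
\end{proof}

\begin{lemma}\label{conv}
Let $\kappa$ be admissible and let $g:\R\to\R$ be continuous, with $|g|\le C\psi_\alpha$. If $u_n\rightharpoonup u$ in $H$ and $\alpha\limsup\|u_n-u\|^2<4\pi\kappa$, then $Ag(u_n)\to Ag(u)$ in $L^1(\R^2)$.
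\end{lemma}

\begin{proof}
Choose $\lambda\in(0,1)$ with $\alpha\limsup\|u_n-u\|^2<4\pi\kappa\lambda^2$. Since $|u_n|$ is at most the larger of $|u_n-u|/\lambda$ and $|u|/(1-\lambda)$,
$$
A|g(u_n)|\le CA\psi_\alpha\left(\frac{u_n-u}{\lambda}\right)+CA\psi_\alpha\left(\frac{u}{1-\lambda}\right).
$$
The first term tends to $0$ in $L^1$, and the second is integrable by \eqref{holder}. So every subsequence has a further one along which the right-hand side has an integrable majorant and $u_n\to u$ a.e. Dominated convergence finishes the proof.
\end{proof}

\section{Variational framework}\label{S3}

In this section and the next we assume $(m_1)$, $(m_3)$, $(f_1)$ and $(f_4)$. By $(f_1)$, and because $f(s)=O(s)$ at $0$, for each $\alpha>\alpha_0$ we have $f(s)\le C|s|e^{\alpha s^2}$. Thus
\begin{equation}\label{growth}
0\le F(s)\le C\psi_\alpha(s),\qquad0\le sf(s)\le C\psi_\alpha(s),\qquad f(s)^2\le C\psi_{2\alpha}(s).
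\end{equation}
As $|f(s)-f(t)|^2\le|f(s)^2-f(t)^2|$, Lemma \ref{conv} with $g=f^2$ shows that $u\mapsto f(u)$ is continuous from $H$ to $L^2(A\,\mathrm{d}x)$. Therefore $I\in C^1(H,\R)$, with
$$
I'(u)\varphi=m(\|u\|^2)\int(\nabla u\cdot\nabla\varphi+bu\varphi)-\int Af(u)\varphi .
$$
Weak solutions of $(P)$ are the zeros of $I'$. Testing with $\varphi=\min\{u,0\}$ shows that they are nonnegative. The nontrivial ones belong to the Nehari set
$$
\Ne:=\{u\in H\setminus\{0\}:I'(u)u=0\},
$$
which lies in the open set $H^+:=\{u\in H:u^+\ne0\}$.

\begin{lemma}\label{ray}
For each $u\in H^+$ there is $t_u>0$ such that $\frac{d}{dt}I(tu)$ is positive for $0<t<t_u$ and negative for $t>t_u$. The map $u\mapsto t_u$ is continuous.
\end{lemma}

\begin{proof}
By $(m_3)$ and $(f_4)$, the continuous function
$$
t\longmapsto\frac{I'(tu)u}{t^3}=\|u\|^4\,\frac{m(t^2\|u\|^2)}{t^2\|u\|^2}-\int_{\{u>0\}}A\,\frac{f(tu)}{(tu)^3}\,u^4
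$$
is strictly decreasing. It tends to $+\infty$ as $t\to0$ by $(m_1)$, and to $-\infty$ as $t\to\infty$ by $(f_1)$ and monotone convergence. Let $t_u$ be its zero. The condition $t'<t_u<t''$ means $I'(t'u)u>0>I'(t''u)u$, which is open in $u$. This gives the continuity.
\end{proof}

Thus the ray through $u\in H^+$ meets $\Ne$ exactly at $t_uu$, and $I(t_uu)=\max_{t\ge0}I(tu)>0$. Consequently
$$
d:=\inf_{\Ne}I=\inf_{u\in H^+}\max_{t\ge0}I(tu)\ge0 .
$$

\begin{lemma}\label{crit}
Every local minimizer $u$ of $I|_{\Ne}$ satisfies $I'(u)=0$.
\end{lemma}

\begin{proof}
Let $\varphi\in H$ and $t(s):=t_{u+s\varphi}$, so that $t(s)\to1$ as $s\to0$. For small $s>0$ we have $I(t(s)(u+s\varphi))\ge I(u)\ge I(t(s)u)$. By the mean value theorem, $I'(t(s)(u+s'\varphi))\varphi\ge0$ for some $s'\in(0,s)$. Letting $s\to0$ gives $I'(u)\varphi\ge0$, and $\varphi$ is arbitrary.
\end{proof}

\section{Minimax estimates}\label{S4}

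Each of the conditions $(f_5)$ and $(f_6)$ provides one ray on which the energy is low.

\begin{proposition}\label{lev5}
If $(f_5)$ holds, then $d<\frac12M(4\pi\zeta^2/\alpha_0)$.
\end{proposition}

\begin{proof}
Write $p=p_0$. By the compact embedding there is $v\ge0$ with $\|v\|_p=1$ and $\|v\|=S_p$. From $(A_1)$, $(f_5)$ and the definition of $C_p$ we get, for every $t>0$,
$$
I(tv)<\frac12M(t^2S_p^2)-\frac{C_p}{p}t^p\le\frac12M(4\pi\zeta^2/\alpha_0).
$$
Now take $t=t_v$.
\end{proof}

For $R,L>0$ consider Moser's function \cite{Mos}
$$
G_{R,L}(x):=(2\pi L)^{-1/2}\min\{L,\log^+(R/|x|)\}.
$$
Its square equals $L/(2\pi)$ on $B_{Re^{-L}}(0)$. Since $\int_0^1r\log^2r\,\mathrm{d}r=1/4$, we have
\begin{equation}\label{moser}
\|\nabla G_{R,L}\|_2=1,\qquad\|G_{R,L}\|_2^2\le\frac{R^2}{4L},\qquad\|G_{R,L}\|^2\le1+\frac{R^2M_R}{4L}.
\end{equation}

\begin{proposition}\label{lev6}
If $(f_6)$ holds, then $d<\frac12M(4\pi/\alpha_0)$.
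\end{proposition}

\begin{proof}
Let $T:=4\pi/\alpha_0$. By $(f_6)$ there are $R,\gamma>0$ such that $sf(s)\ge\gamma e^{\alpha_0s^2}$ for large $s$ and $\gamma\pi R^2e^{-R^2M_R/2}>m(T)T$. Put $u:=\sqrt T\,G_{R,L}/\|G_{R,L}\|$. On $D:=B_{Re^{-L}}(0)$ this function is a constant $h$, and by \eqref{moser}
$$
\alpha_0h^2=2L\|G_{R,L}\|^{-2}\ge2L-R^2M_R/2 .
$$
Hence, for $L$ large,
\begin{equation}\label{sign}
\int Af(u)u\ge\gamma|D|e^{\alpha_0h^2}\ge\gamma\pi R^2e^{-R^2M_R/2}>m(T)T .
\end{equation}
This says that $I'(u)u<0$. So $t_u<1$, and $d\le I(t_uu)\le\frac12M(t_u^2T)<\frac12M(T)$.
\end{proof}

\section{Proof of the main theorems}\label{S5}

The following proposition is the core of the paper.

\begin{proposition}\label{main}
Assume $(m_1)-(m_3)$, $(f_1)$ and $(f_4)$. If $\kappa$ is admissible and $d<\frac12M(4\pi\kappa/\alpha_0)$, then $d$ is attained on $\Ne$.
\end{proposition}

\begin{proof}
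Let $T:=4\pi\kappa/\alpha_0$. Take $u_n\in\Ne$ with $I(u_n)\to d$ and set $v_n:=u_n/\|u_n\|$. Along a subsequence $v_n\rightharpoonup v$, and then $\|v_n-v\|^2\to\ell:=1-\|v\|^2$.

Let $t>0$ satisfy $t^2\ell<T$. Lemma \ref{conv} and \eqref{growth}, with $\alpha$ close to $\alpha_0$, give $\int AF(tv_n)\to\int AF(tv)$. Since $I(u_n)\ge I(tv_n)$, it follows that $d\ge\frac12M(t^2)-\int AF(tv)$. Writing $t^2=\|tv\|^2+t^2\ell$ and using $(m_2)$, we obtain
\begin{equation}\label{key}
d\ge I(tv)+\frac12M(t^2\ell)\qquad\textrm{whenever }t>0\textrm{ and }t^2\ell<T .
\end{equation}

Suppose that $\ell>0$. As $d<\frac12M(T)$, we can choose $t$ with $t^2\ell<T$ and $\frac12M(t^2\ell)>d$. Then $I(tv)<0$ by \eqref{key}, so $v\in H^+$ and $t_v<t$. Hence \eqref{key} also applies at $t_v$, where it gives $d>I(t_vv)$. This is impossible because $t_vv\in\Ne$.

Therefore $\ell=0$, that is, $\|v\|=1$, and \eqref{key} reads $I(tv)\le d$ for all $t>0$. Since $M$ is unbounded, $v\in H^+$. So $t_vv\in\Ne$ and $I(t_vv)=d$.
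\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{alt} and Lemma \ref{adm}, $\kappa=\zeta^2$ is admissible. Propositions \ref{lev5} and \ref{main} give a minimizer of $I$ on $\Ne$. By Lemma \ref{crit} it solves $(P)$, so it is nonnegative. It is a ground state because $\Ne$ contains every nontrivial solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $\kappa=1$ is admissible. Apply Propositions \ref{lev6} and \ref{main}, and then Lemma \ref{crit}.
\end{proof}

In the local theorem $f$ has no monotonicity, so Lemma \ref{ray} is not available. We use the usual mountain pass argument instead.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\kappa=\zeta^2$ in the first case and $\kappa=1$ in the second, and put $T:=4\pi\kappa/\alpha_0$. Then $\kappa$ is admissible, \eqref{growth} still holds, and $I\in C^1(H,\R)$.

By \eqref{holder} and Lemma \ref{TM}, $\int A\psi_a(v)$ is bounded on $\{\|v\|=1\}$ for some small $a>0$. Given $\varepsilon>0$, we have $F(rs)\le(\varepsilon r^2+C(\varepsilon)r^4)\psi_a(s)$ for all $s$ and all small $r>0$. Hence $I(u)\ge\|u\|^2/4$ near $0$. For $w\in H^+$, $(f_1)$ and Fatou's lemma give $I(tw)\to-\infty$ as $t\to\infty$. Let $c$ be the infimum, over all paths from $0$ to $\{I<0\}$, of the maximum of $I$ on the path. Then $0<c\le\max_{t\ge0}I(tw)$ for all $w\in H^+$. The mountain pass theorem \cite[Chapter 2]{Wil} provides $u_n$ with $I(u_n)\to c$ and $I'(u_n)\to0$.

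We claim that $c<T/2$. In the first case, use the inequality in the proof of Proposition \ref{lev5} at a maximum point of $I(tv)$. In the second, take $u$ as in Proposition \ref{lev6}, with $\alpha_0h^2\ge1$. For $t\ge1$ we have $e^{\alpha_0t^2h^2}\ge t^2e^{\alpha_0h^2}$, so \eqref{sign} gives $I'(tu)u<0$. The maximum of $I(tu)$ is thus reached at some $t<1$, and the claim follows.

Since $I(u_n)-\theta_0^{-1}I'(u_n)u_n\ge(\frac12-\frac1{\theta_0})\|u_n\|^2$, the sequence is bounded, and hence so is $\int Af(u_n)u_n$. We may assume that $u_n\to u_0$ weakly and a.e. The bound $\int_{\{u_n>K\}}Af(u_n)\le C/K$ and Vitali's theorem give $Af(u_n)\to Af(u_0)$ in $L^1_{\mathrm{loc}}$. As $C_0^\infty(\R^2)$ is dense in $H$ (cut off and mollify), $I'(u_0)=0$.

Suppose that $u_0=0$. For $K\ge s_0$, $(f_2)$ gives $\int AF(u_n)\le C(K)\int Au_n^2+CK_0/K$. Thus $\int AF(u_n)\to0$ and $\|u_n\|^2\to2c<T$. But then admissibility and \eqref{growth} give $\|u_n\|^2=\int Af(u_n)u_n+o(1)\to0$, contrary to $c>0$. So $u_0\ne0$.

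Fatou's lemma, applied to $A(\frac12f(u_n)u_n-F(u_n))\ge0$, shows that $I(u_0)\le c$. If $f(s)/s$ is nondecreasing and $w\in\Ne$, then $I'(tw)w/t$ is nonincreasing and vanishes at $t=1$. Hence $I(w)=\max_{t\ge0}I(tw)\ge c$, and $u_0$ is a ground state.
\end{proof}

\section{A counterexample}\label{S6}

We prove Theorem \ref{T4}. The weight will have a sequence of tall, thin spikes going to infinity. Each distant spike carries a solution, and the energies of these solutions tend to an infimum that is not attained.

Fix numbers $\tau$, $\rho$ and $\alpha$ with
$$
\kappa_0<\tau<\rho<\min\{\zeta^2,2\tau\},\qquad4\pi/\zeta^2<\alpha<4\pi/\rho .
$$
For $k\ge1$ fix $\tau<\sigma_k<\theta_k<\tau_k<\rho$ with $\tau_k\to\tau$, and $0<\delta_k<1-\tau/\sigma_k$. Note that $\delta_k\to0$. Take $\eta\in C_0^\infty(B_1(0))$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}(0)$. With radii $\varepsilon_k\in(0,1/2)$ to be chosen in Step 2, let
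$$
x_k:=(2k,0),\quad D_k:=B_{\varepsilon_k}(x_k),\quad a_k:=\varepsilon_k^{2\tau_k-2},\quad b_0(x):=1+\|\Delta\eta\|_\infty+|x|^2,
$$
$$
A:=1+\sum_{k\ge1}a_k\mathbf{1}_{D_k},\qquad b:=b_0+\sum_{k\ge1}a_k^{\beta_0}\mathbf{1}_{D_k}.
$$
Conditions $(b_1)-(b_3)$, $(A_1)-(A_2)$ and \eqref{zeta} clearly hold, and $M_1=\|b\|_{L^\infty(B_1(0))}$ does not depend on the radii. Set $\eta_k:=\eta(\cdot-x_k)$ and
$$
Q_k(u):=\|\nabla(\eta_ku)\|_2^2=\int(\eta_k^2|\nabla u|^2-u^2\eta_k\Delta\eta_k).
$$
Since the $\eta_k$ have disjoint supports,
\begin{equation}\label{Q}
\|u\|_2^2+\sum_{k\ge1}Q_k(u)\le\|u\|^2 .
\end{equation}

\medskip\noindent\textit{Step 1: the nonlinearity.}
Let $\alpha_0=4\pi$ and $p=2j$, where $j\ge3$ is an integer. Testing $S_p$ with $G_{1,j/2}$ and using \eqref{moser}, we get $S_p^p\le e^{M_1/2}(4\pi e/j)^j$. Moreover $C_p\le(S_p/\zeta)^p$, because $p\zeta^2y^2-2y^p\le\zeta^2(py^2-2y^p)\le p\zeta^2$ for $y=tS_p/\zeta$. Hence
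$$
C_p\le\lambda_j:=e^{M_1/2}\left(\frac{4\pi e}{j\zeta^2}\right)^j .
$$
For $\mu>0$ define $f(s):=s^{p-1}(\lambda_j+\mu e^{4\pi s^2})$, $s\ge0$. This function satisfies $(f_1)-(f_6)$ with $\theta_0=p_0=p$, and the limit in $(f_6)$ is infinite.

From $(\alpha s^2)^j/j!\le\alpha\psi_\alpha(s)$ and $j!\le ej(j/e)^j$ we obtain
$$
\lambda_js^p\le\alpha e^{1+M_1/2}\,j\left(\frac{4\pi}{\alpha\zeta^2}\right)^j\psi_\alpha(s),
$$
and the coefficient on the right tends to $0$ as $j\to\infty$. Also $s^pe^{4\pi s^2}\le C(j)\psi_\alpha(s)$, since $\alpha>4\pi$. By Lemma \ref{TM} with $a=\alpha\rho$, we can fix $j$ large and then $\mu$ small, independently of the radii, so that $c:=(\frac12-\frac1p)\rho>\tau/2$ and
\begin{equation}\label{bulk}
\int f(u)u\le\frac12\|u\|_2^2\qquad\textrm{whenever }\|u\|^2\le\rho .
\end{equation}

\medskip\noindent\textit{Step 2: the radii.}
Suppose that $0<Q_k(u)\le\sigma_k$, and let $z:=\eta_ku/\sqrt{Q_k(u)}$. Then $z\in W_0^{1,2}(B_1(x_k))$ and $\|\nabla z\|_2=1$, so Moser's inequality \cite{Mos} bounds $\int_{B_1(x_k)}e^{4\pi z^2}$ by an absolute constant. On $D_k$ we have $u^2=Q_k(u)z^2\le\sigma_kz^2$, and therefore $f(u)u\le C(k)Q_k(u)e^{4\pi\theta_kz^2}$. Here and below $C(k)$ does not depend on $u$ or on the radii. By H\"older's inequality,
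$$
a_k\int_{D_k}f(u)u\le C(k)a_k|D_k|^{1-\theta_k}Q_k(u)\le C(k)\varepsilon_k^{2(\tau_k-\theta_k)}Q_k(u).
$$
If $Q_k(u)=0$, then $u=0$ on $D_k$. So, for $\varepsilon_k$ small,
\begin{equation}\label{spike}
a_k\int_{D_k}f(u)u\le\delta_kQ_k(u)\qquad\textrm{whenever }Q_k(u)\le\sigma_k .
\end{equation}

Next let $g_k:=\sqrt{\tau_k}\,G_{1,L}(\cdot-x_k)$ with $L=\log(1/\varepsilon_k)$. It vanishes outside $B_1(x_k)$, and $e^{4\pi g_k^2}=\varepsilon_k^{-2\tau_k}$ on $D_k$. As $\varepsilon_k\to0$ with $k$ fixed,
$$
\|g_k\|^2=\tau_k+\int b_0g_k^2+\frac{\tau_kL}{2}\,\varepsilon_k^{2\beta_0(\tau_k-\kappa_0)}\longrightarrow\tau_k,
$$
$$
\int Af(g_k)g_k\ge a_k\int_{D_k}f(g_k)g_k\ge\pi\mu\left(\frac{\tau_kL}{2\pi}\right)^j\longrightarrow\infty .
$$
We fix $\varepsilon_k$ so small that \eqref{spike} holds, $\|g_k\|^2<\tau_k+1/k$ and $I'(g_k)g_k<0$. Then $t_{g_k}<1$, so $h_k:=t_{g_k}g_k\in\Ne$ satisfies
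\begin{equation}\label{upper}
I(h_k)<\tfrac12(\tau_k+1/k),\qquad Q_i(h_k)=0\quad\textrm{for }i\ne k .
\end{equation}

\medskip\noindent\textit{Step 3: $I>\tau/2$ on $\Ne$.}
Suppose that $0<\|w\|^2\le\rho$ and $Q_i(w)\le\sigma_i$ for all $i$. Then \eqref{Q}, \eqref{bulk} and \eqref{spike} give
\begin{equation}\label{small}
2I(w)\ge I'(w)w\ge\frac12\|w\|_2^2+\sum_{i\ge1}(1-\delta_i)Q_i(w)>0 .
\end{equation}
Let $u\in\Ne$ with $I(u)<c$. By $(f_3)$ we have $I(u)\ge(\frac12-\frac1p)\|u\|^2$, so $\|u\|^2<\rho$. As \eqref{small} fails for $w=u$, there is $k$ such that $u$ belongs to
$$
\Ne_k:=\{w\in\Ne:I(w)<c,\ Q_k(w)>\sigma_k\}.
$$
For $i\ne k$, \eqref{Q} gives $Q_i(u)<\rho-\sigma_k<\tau$. Choose $t\in(0,1)$ with $Q_k(tu)=\sigma_k$. Then \eqref{small} applies to $tu$, and $2I(u)\ge2I(tu)\ge(1-\delta_k)\sigma_k>\tau$. Since $c>\tau/2$, the claim follows.

\medskip\noindent\textit{Step 4: solutions with energy close to $\tau/2$.}
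Let $k$ be large. By \eqref{upper} and Step 3, $h_k\in\Ne_k$. Let $(u_n)$ be a minimizing sequence for $I$ on $\Ne_k$. By Step 3, $\|u_n\|^2\le\rho$ and $Q_i(u_n)\le\tau$ for $i\ne k$. We may assume that $u_n\rightharpoonup u$, and $u$ obeys the same bounds.

Let $g(s)=sf(s)$, or $g(s)=F(ts)$ with $0<t\le1$. In both cases $0\le g(s)\le sf(s)$. We claim that
\begin{equation}\label{lim}
\int Ag(u_n)\longrightarrow\int Ag(u).
\end{equation}
Indeed, let $N\ge k$. By \eqref{spike} and \eqref{Q}, the terms $a_i\mathbf{1}_{D_i}$ with $i>N$ contribute at most $\rho\sup_{i>N}\delta_i$ to either side, and this tends to $0$ as $N\to\infty$. The remaining weight $1+\sum_{i\le N}a_i\mathbf{1}_{D_i}$ is bounded, so it satisfies $(A_3)$. Lemma \ref{conv} applies to it with $\kappa=1$, because $\alpha\limsup\|u_n-u\|^2\le\alpha\rho<4\pi$. This proves \eqref{lim}.

It follows that $\int Af(u)u=\lim\|u_n\|^2\ge\max\{\sigma_k,\|u\|^2\}$. Hence $u\in H^+$ and $t_u\le1$. Using \eqref{lim} again,
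$$
I(t_uu)\le\liminf_{n\to\infty}I(t_uu_n)\le\lim_{n\to\infty}I(u_n)=\inf_{\Ne_k}I<c .
$$
Since $Q_i(t_uu)\le\tau$ for $i\ne k$, Step 3 shows that $t_uu\in\Ne_k$. So $t_uu$ minimizes $I$ on $\Ne_k$, which is open in $\Ne$. By Lemma \ref{crit} it is a nontrivial solution of $(P)$, and by \eqref{upper} its energy is less than $\frac12(\tau_k+1/k)$.

Letting $k\to\infty$ and using Step 3, we conclude that the infimum of $I$ over the nontrivial solutions, and also over $\Ne$, equals $\tau/2$ and is not attained. Theorem \ref{T4} is proved. \hfill$\Box$

\end{document}
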